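\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\dP}{\mathbf{P}}
\newcommand{\dD}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ri}{ri}
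\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Quasi-sure Duality for Martingale Optimal Transport in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the duality theorem of Ekren and Soner, the dual cone of martingale optimal transport on $\R^d$ is known only as a weak$^*$ closure. We show that it is the norm closure of the cone of claims dominated by a costless semi-static hedge off one fixed polar set, provided that $d\le2$, or that $d$ is arbitrary and the terminal law has no singular continuous part. In these cases there is no duality gap in the bidual or for Borel payoffs, and the dual problem has a Borel optimizer. In every dimension $d\ge3$, all three statements fail for some compactly supported marginals and the indicator of an open set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu,\nu$ be probability measures on $\R^d$ in convex order and let $\cQ$ be the set of their martingale couplings. Martingale optimal transport asks for
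$$
\dP(\xi):=\sup_{\eta\in\cQ}\eta(\xi).
$$
Its dual asks for the least price $\mu(\phi)+\nu(\psi)$ of a semi-static hedge
\begin{equation}\label{e.H}
H(x,y)=\phi(x)+\psi(y)+\gamma(x)\cdot(y-x)
\end{equation}
that dominates $\xi$. The two values agree for upper semicontinuous payoffs of linear growth \cite{BHLP,Z}, but not for all Borel payoffs. For $d=1$, Beiglb\"ock, Nutz and Touzi \cite{BNT} restored the equality, with dual attainment. They require $H\ge\xi$ only quasi-surely, that is, off a set that is null for every $\eta\in\cQ$.

Ekren and Soner \cite{ES} extend $\dP$ to the bidual of the space $\cC_\ell$ of continuous functions of linear growth. By their main theorem \cite[Theorem 4.1]{ES}, a hedging cone yields duality exactly when its norm closure is $\{\dP\le0\}$. They compute this cone for classical transport and for finitely many additional constraints. For martingale transport they identify it as a weak$^*$ closure,
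$$
\fK_{mot}:=\{\dP\le0\}=\overline{\fH_{mot}+(\cC_\ell'')_-}^{\,*},
$$
where $\fH_{mot}$ is the bidual version of the hedges \eqref{e.H} with price zero. They also show that the norm closure can be smaller, and observe that at least the polar sets must be added \cite[Section 8]{ES}. This leaves open whether adding them is enough.

We show that it is enough for all marginals if and only if $d\le2$, and that it is enough in every dimension if $\nu$ has no singular continuous part. In the positive cases, Theorem \ref{t.main} gives one Borel set $\Gamma$, with polar complement, such that
$$
\fK_{mot}=\overline{\fH_{mot}+\fZ_\Gamma+(\cC_\ell'')_-}^{\ \|\cdot\|}.
$$
Here $\fZ_\Gamma$ consists of the elements that vanish on all measures carried by $\Gamma$. Every Borel payoff of linear growth can be hedged on $\Gamma$ at any price above $\dP(\xi)$, with $\gamma$ bounded and $\phi,\psi$ of linear growth. Every nonnegative Borel payoff of finite value has an optimal Borel hedge. In contrast, for $d\ge3$ and small $\eps>0$, Theorem \ref{t.gap} gives marginals and an open set $O$ with $\dP(\one_O)=\eps$, such that every measurable quasi-sure hedge of $\one_O$ dominates the constant one. No convention for pricing non-integrable hedges can close this gap.

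The closest earlier work is that of De March \cite{DM}. It builds on the convex paving of De March and Touzi \cite{DT}; see also \cite{GKL,OS}. De March obtains quasi-sure duality with attainment for $d\le2$, for $d=3$ with absolutely continuous $\nu$, and in any dimension under the continuum hypothesis. His potentials are not required to be integrable, or even measurable. We treat absolutely continuous $\nu$ in all dimensions, with Borel potentials and no set-theoretic hypothesis. We also show that his general theorem is false with measurable potentials. For $d\le2$, attainment is due to \cite{BNT,DM}, and our contribution there is the duality in the bidual and with bounded strategies. A different enlargement of the hedging set, by Fatou closure, is used on the Skorokhod space in \cite{CKPS}.

The proof has three parts. First, for arbitrary marginals, the dual value is the limit of the primal values over nearly martingale couplings. This is analogous to the relaxation of Beiglb\"ock, L\'eonard and Schachermayer \cite{BLS}, and the martingale constraint is penalized in the same norm in \cite{GO,MW}. Second, we prove that the relative boundaries of the cells of the paving receive only Lebesgue singular mass. For the faces of a single convex function such results go back to Larman \cite{L}, and we adapt the cone approximation used by Caravenna and Daneri \cite{CD}. Third, as in \cite{BNT,DT}, convex envelopes and the theorem of Koml\'os give compactness of the hedges on each cell.

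We consider one period only. When $d\ge3$ and $\nu$ has a singular continuous part, we have no geometric criterion for the absence of a gap, only the formula of Proposition \ref{p.relax}.

Section \ref{s.pre} fixes the notation and Section \ref{s.relax} treats the relaxed problem. Section \ref{s.cells} studies the paving and constructs $\Gamma$. The duality is proved in Section \ref{s.dual}, and the counterexample is in Section \ref{s.gap}.

\section{Preliminaries}\label{s.pre}

\subsection{Set-up}
Set $\Om:=\R^d\times\R^d$, $\ell_0(x):=1+|x|$ and $\ell(x,y):=\ell_0(x)+\ell_0(y)$. Let $\cB_\ell$ be the space of Borel functions with $\|\xi\|:=\sup|\xi|/\ell<\infty$, and let $\cC_\ell$ be its subspace of continuous functions. The space $\cC_{\ell_0}$ on $\R^d$ is defined in the same way.

We fix $\mu,\nu$ in convex order, with finite first moments. The set $\Pi$ of their couplings and its subset $\cQ$ are convex, and compact for the weak topology induced by $\cC_\ell$. By Strassen's theorem $\cQ$ is non-empty. A set is \emph{polar} if it is null for every $\eta\in\cQ$.

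Let $\cH$ be the space of functions \eqref{e.H} with $\phi,\psi$ Borel of linear growth and $\gamma$ bounded and Borel. The \emph{price} $\pi(H):=\mu(\phi)+\nu(\psi)$ equals $\eta(H)$ for every $\eta\in\cQ$. For a Borel set $G\subset\Om$ and $\xi\in\cB_\ell$, set
$$
\dD_{\cB}(\xi;G):=\inf\{\pi(H)\ :\ H\in\cH,\ H\ge\xi\text{ on }G\}.
$$
To handle tails we use $t_\rho(x,y):=2\ell_0(x)\one_{\{|x|>\rho\}}+2\ell_0(y)\one_{\{|y|>\rho\}}\in\cH$. It dominates $\ell$ outside $\{|x|,|y|\le\rho\}$, and $\pi(t_\rho)\to0$ as $\rho\to\infty$.

\subsection{The bidual}
Division by $\ell$ identifies $\cC_\ell$ with the continuous functions on the Stone--\v{C}ech compactification of $\Om$, in which $\Om$ is open. So every $\eta\in\cC_\ell'$ has a restriction $\eta|_G$ to a Borel set $G\subset\Om$. It is a countably additive measure, and $\eta\mapsto\eta|_G$ is a positive projection. Let $\cM_G$ be its range, $\cM_G^+$ the positive cone of the range, and $\fZ_G:=\cM_G^\perp\subset\cC_\ell''$. We identify $\xi\in\cB_\ell$ with the element $\eta\mapsto\eta|_\Om(\xi)$ of $\cC_\ell''$, and set $\dP(\fa):=\sup_{\eta\in\cQ}\fa(\eta)$ for $\fa\in\cC_\ell''$.

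For $\eta\in\cC_\ell'$ let $\eta_X,\eta_Y$ be the marginals and let $T'\eta(\gamma):=\eta(\gamma(x)\cdot(y-x))$. Give $\cE:=\cC_{\ell_0}'\times\cC_{\ell_0}'\times C_b(\R^d;\R^d)'$ the sum norm and set
$$
\Lambda\eta:=(\eta_X,\eta_Y,T'\eta),\qquad b:=(\mu,\nu,0),\qquad \Delta(\eta):=\|\Lambda\eta-b\|_{\cE}.
$$
On measures these are weighted total variation norms. Hence
\begin{equation}\label{e.lip}
|\eta(H)-\pi(H)|\le C_H\,\Delta(\eta),\qquad H\in\cH,\ \eta\in\cM_\Om,
\end{equation}
where one may take $C_\ell=1$ for $H=\ell$.

Let $\fH_{mot}:=\{e\circ\Lambda : e\in\cE',\ e(b)=0\}$. By \cite[Proposition 7.2 and Theorem 8.2]{ES}, this is the space denoted by the same symbol there. The dual problem in the bidual is
\begin{align*}
\dD(\fa;G)&:=\inf\{c\in\R\ :\ \exists\,\fh\in\fH_{mot},\ \fz\in\fZ_G\ \text{ such that }\ c\one+\fh+\fz\ge\fa\}\\
&\phantom{:}=\inf\{e(b)\ :\ e\in\cE',\ e(\Lambda\eta)\ge\fa(\eta)\ \ \forall\eta\in\cM_G^+\}.
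\end{align*}
To pass from the second form to the first, take $\fz(\eta):=(\fa-e\circ\Lambda)(\eta-\eta|_G)$.

\subsection{Classical results}
We use the following three theorems.
\begin{itemize}
\item (Kellerer \cite{Kel}.) For bounded Borel $\xi$, $\sup_{\eta\in\Pi}\eta(\xi)$ is the infimum of $\mu(\phi)+\nu(\psi)$ over bounded Borel $\phi,\psi$ with $\phi(x)+\psi(y)\ge\xi(x,y)$ everywhere. Truncating $\xi$ and adding $\|\xi\|t_\rho$ extends this to $\xi\in\cB_\ell$, with $\phi,\psi$ of linear growth.
\item (Minimax \cite{F}.) Let $K$ be compact and convex, and let $C$ be convex. If a real function $F$ on $K\times C$ is affine in each variable and continuous in the first, then $\min_K\sup_CF=\sup_C\min_KF$.
\item (Koml\'os \cite{Kom}.) A bounded sequence in $L^1$ has a subsequence whose Ces\`aro means, and those of all further subsequences, converge almost everywhere to a finite limit.
\end{itemize}

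\section{Relaxed Problem}\label{s.relax}

The results of this section hold for all $d,\mu,\nu$. Define
$$
\overline\dP(\fa;G):=\lim_{\eps\downarrow0}\ \sup\{\fa(\eta)\ :\ \eta\in\cM_G^+,\ \Delta(\eta)\le\eps\}.
$$

\begin{prp}\label{p.relax}
Let $G$ be a Borel set with polar complement. Then
$$
\dD(\fa;G)=\overline\dP(\fa;G)\quad\forall\,\fa\in\cC_\ell'',\qquad\dD_\cB(\xi;G)=\overline\dP(\xi;G)\quad\forall\,\xi\in\cB_\ell.
$$
If $\xi\in\cB_\ell$ is upper semicontinuous, then $\dD_\cB(\xi;\Om)=\dP(\xi)$.
\end{prp}

\begin{proof}
Both dual values dominate $\overline\dP$, by the definition of $\Delta$ and by \eqref{e.lip}.

\emph{Step 1.} (\emph{The bidual}). For $M>\|\fa\|$ set $c_M:=\sup_{\cM_G^+}(\fa-M\Delta)$. We have $c_M\ge\dP(\fa)$ and $\fa(\eta)\le\|\fa\|(\pi(\ell)+\Delta(\eta))$. So $c_M$ is finite, and $1/M$-maximizers $\eta^M$ satisfy $\Delta(\eta^M)\to0$. Thus $\limsup c_M\le\overline\dP(\fa;G)$. The minimax theorem on the weak$^*$ compact ball of radius $M$ in $\cE'$ gives $e$ with
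$$
\fa(\eta)-e(\Lambda\eta)+e(b)\le c_M,\qquad\forall\,\eta\in\cM_G^+.
$$
As $\cM_G^+$ is a cone, $\fa\le e\circ\Lambda$ on it and $e(b)\le c_M$. Hence $\dD(\fa;G)\le c_M$.

\emph{Step 2.} (\emph{Borel payoffs}). For $\gamma$ in the ball of radius $M$ of $L^\infty(\mu;\R^d)$ and $\eta\in\Pi$, set
$$
F(\gamma,\eta):=\eta\big(\xi-M\ell\one_{G^c}-\gamma(x)\cdot(y-x)\big).
$$
This is weak$^*$ continuous in $\gamma$. So there is a Borel $\gamma$ with $|\gamma|\le M$ and
$$
\sup_{\eta\in\Pi}F(\gamma,\eta)=c_M':=\sup_{\eta\in\Pi}\big[\eta(\xi)-M\eta(\ell\one_{G^c})-M\|T'\eta\|\big].
$$
Kellerer's theorem, applied to the integrand of $F$, gives $\dD_\cB(\xi;G)\le c_M'$. Since $c_M'\ge\dP(\xi)$, any $1/M$-maximizers $\eta^M$ satisfy $\eta^M(\ell\one_{G^c})+\|T'\eta^M\|\to0$. Hence $\Delta(\eta^M|_G)\to0$ and $\limsup c_M'\le\overline\dP(\xi;G)$. The limit points of $\eta^M$ in $\Pi$ belong to $\cQ$, which proves the last statement.
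\end{proof}

Let $\fa\ge0$ and $\sigma\in\cM_\Om^+$. The dual of $L^1(\ell\sigma)$ is $L^\infty(\sigma)$. So there is a Borel function $0\le\xi\le\|\fa\|\ell$ with $\fa(\tau)=\tau(\xi)$ for all $\tau\in\cM_\Om$ with $\tau\ll\sigma$.

\begin{lem}\label{l.approx}
Let $\fa,\sigma,\xi$ be as above and $c>\dP(\fa)$. There are nonnegative $H_k\in\cH$ with $\pi(H_k)\le c$ and $\liminf_kH_k\ge\xi$, $\sigma$-a.e.
\end{lem}

\begin{proof}
Fix $c'\in(\dP(\fa),c)$ and let $C:=\{f\in C_b(\Om)_+:\dP(f)\le c'\}$. Suppose that $\xi$ is not in the closure of $C-L^1_+(\sigma)$ in $L^1(\sigma)$. By Hahn--Banach there is a measure $\tau=g\sigma$, with $g\in L^\infty_+(\sigma)$, such that $\tau(\xi)>\sup_{f\in C}\tau(f)$. The supremum is at least $c'\tau(\Om)>0$, so we may normalize it to $c'$. Then $\tau(f)\le\dP(f)$ for all $f\in C_b(\Om)_+$, by homogeneity. The minimax theorem on $\cQ\times C_b(\Om)_+$ now gives $\eta\in\cQ$ with $\eta\ge\tau$. Hence $c'<\tau(\xi)=\fa(\tau)\le\fa(\eta)\le\dP(\fa)$, a contradiction.

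So there are $f_k\in C$ with $\sigma((\xi-f_k)^+)\le2^{-k}$. By Proposition \ref{p.relax} there are $H_k\ge f_k$ in $\cH$ with $\pi(H_k)\le c$.
\end{proof}

\section{Convex Paving}\label{s.cells}

\subsection{Definitions}
The non-empty closed convex subsets of $\R^d$ form a Polish space in the Wijsman topology, and $(z,y)\mapsto\dist(y,z)$ is continuous. We use \cite[Theorem 2.1]{DT} in the following form.

There are a Borel set $X_0$ with $\mu(X_0)=1$ and a Borel kernel $\kappa_x$ with $\mu(dx)\kappa_x(dy)\in\cQ$, with the following properties. Let $Z(x)$ be the closed convex hull of the support of $\kappa_x$, and let $I(x):=\ri Z(x)$ be its relative interior. Then $Z$ is Borel on $X_0$ and $y\in Z(x)$ quasi-surely. For $x,x'\in X_0$, the barycenter of $\kappa_x$ is $x\in I(x)$, and the cells $I(x)$, $I(x')$ are equal or disjoint.

The maps in \cite{DT} are analytically measurable, and we have discarded a $\mu$-null set. By Lusin's theorem we may also assume that $X_0$ is an increasing union of compact sets $C_k$ on which $Z$ is continuous. Then $\cZ:=Z(X_0)$ is a Borel set.

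Let $H\in\cH$ be nonnegative. Write $H(x,y)=\psi(y)-L_x(y)$ with $L_x$ affine. Let $f$ be the largest convex minorant of $\psi$, and let $r(x):=\kappa_x(H(x,\cdot))$. Then $\mu(r)=\pi(H)$ and $0\le f-L_x\le H(x,\cdot)$; in particular $f$ is finite and continuous. Moreover,
\begin{equation}\label{e.basic}
0\le(f-L_x)(w)\le c(x,w)\,r(x),\qquad x\in X_0,\ w\in I(x),
\end{equation}
where $c(x,w)$ does not depend on $H$ and $c(x,x)=1$. Indeed, the barycenters of the probability measures that are dominated by a multiple of $\kappa_x$ form a convex set with closure $Z(x)$. This set therefore contains $I(x)$, and \eqref{e.basic} follows from Jensen's inequality. For a sequence $H_k$ we write $\psi_k,L_{k,x},f_k,r_k$.

\subsection{Boundaries of the cells}

\begin{prp}\label{p.boundary}
Let $d,\mu,\nu$ be arbitrary and $\eta\in\cQ$.
\begin{enumerate}
\item There is a Borel set $E_\eta\subset\{x\in X_0,\ y\in Z(x)\}$ with $\eta(E_\eta)=1$, such that $(x,y),(x',y')\in E_\eta$ and $y\in I(x')$ imply $Z(x')\subset Z(x)$.
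\item The second marginal of the restriction of $\eta$ to $\{y\notin I(x)\}$ is singular with respect to Lebesgue measure.
\end{enumerate}
\end{prp}

\begin{proof}
\emph{Step 1.} (\emph{Separating hedges}). The function $\one_{C_k}(x)\dist(y,Z(x))$ is upper semicontinuous, is at most $|y-x|$, and vanishes quasi-surely. By Proposition \ref{p.relax} it is dominated by some $H_k\in\cH$ with $\pi(H_k)\le2^{-k}$. For $x\in C_k$, the function $L_{k,x}+\dist(\cdot,Z(x))$ is a convex minorant of $\psi_k$. Hence
\begin{equation}\label{e.sep}
\dist(\cdot,Z(x))\le f_k-L_{k,x}\le H_k(x,\cdot),\qquad x\in C_k.
\end{equation}
Let $E_\eta$ be the set where $x\in X_0$, $y\in Z(x)$ and $H_k(x,y)+r_k(x)\to0$. It has full measure because the prices are summable.

\emph{Step 2.} (\emph{Proof of} (1)). Given $w\in I(x')$, write $y=sw+(1-s)w'$ with $w'\in I(x')$ and $0<s<1$. Set $g_k:=f_k-L_{k,x}\ge0$. By \eqref{e.basic} for $x'$, the difference between $g_k$ and the affine function $L_{k,x'}-L_{k,x}$ tends to zero at $y,w,w'$. Thus
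$$
sg_k(w)+(1-s)g_k(w')=g_k(y)+o(1)\le H_k(x,y)+o(1)\to0.
$$
By \eqref{e.sep}, $w\in Z(x)$.

\emph{Step 3.} (\emph{A compact set}). Suppose that (2) fails. By Egorov's theorem and inner regularity, there is a compact set $F\subset E_\eta\cap\{y\notin I(x)\}$ with the following properties:
\begin{itemize}
\item the second marginal of $\eta|_F$ is non-zero and absolutely continuous;
\item on $F$, the dimension of $Z(x)$ is constant and $x$ lies in a fixed $C_{k_0}$;
\item $H_k+r_k<\eps_k$ on $F$, where $\eps_k\to0$.
\end{itemize}
Let $C$ and $A$ be the first and second projections of $F$, and let $B_\rho$ be a centered ball containing both. The Lebesgue measure $|A|$ is positive. Also
\begin{equation}\label{e.disjoint}
A\cap I(x')=\emptyset,\qquad\forall\,x'\in C.
\end{equation}
Indeed, if $(x,y)\in F$ and $y\in I(x')$, then $Z(x')\subset Z(x)$ by (1). The dimensions agree, so $y\in I(x')\subset I(x)$, contrary to the choice of $F$.

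\emph{Step 4.} (\emph{Cone approximation}). Fix $s\in(0,1)$ and $k\ge k_0$, and omit $k$ from $f,L_x,\eps$. For $x\in C$, let $x^*$ minimize $f-L_x+\frac12|\cdot-x|^2$, as in the Br{\o}ndsted--Rockafellar lemma. Since $(f-L_x)(x)\le r_k(x)<\eps$, we have $|x^*-x|\le\sqrt{2\eps}$ and $(f-L_x)(x^*)\le\eps$. The affine function
$$
L_x^*(w):=L_x(w)+(f-L_x)(x^*)+(x-x^*)\cdot(w-x^*)
$$
supports $f$ at $x^*$, and $|L_x^*-L_x|\le\delta:=\eps+\sqrt{2\eps}\,(2\rho+\sqrt{2\eps})$ on $B_\rho$.

For each $y\in A$ there is $x\in C$ with $(f-L_x)(y)<\eps$. By compactness, there are $x_1,\dots,x_N\in C$ such that the functions $L_{x_i}^*$ are distinct and $f-\max_iL^*_{x_i}<\eps+\delta$ on $A$. The convex sets $V_i:=\{L^*_{x_i}=\max_jL^*_{x_j}\}$ cover $\R^d$ and overlap in null sets, and $x_i^*\in V_i$. By \eqref{e.sep},
\begin{equation}\label{e.near}
\dist(y,Z(x_i))\le(f-L_{x_i})(y)\le\eps+2\delta,\qquad y\in A\cap V_i.
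\end{equation}
The set $(1-s)(A\cap V_i)+sx_i^*$ lies in $V_i$. So the union $S_k$ of these sets has measure $(1-s)^d|A|$.

\emph{Step 5.} (\emph{Conclusion}). The sets $S_k$ are uniformly bounded, so $S:=\limsup S_k$ has measure at least $(1-s)^d|A|$. By \eqref{e.near} and the continuity of $Z$ on $C$, every point of $S$ has the form $(1-s)y+sx'$ with $x'\in C$ and $y\in A\cap Z(x')$. Such a point lies in $I(x')$, and hence outside $A$ by \eqref{e.disjoint}. Therefore
$$
\big|\{0<\dist(\cdot,A)\le2\rho s\}\big|\ge(1-s)^d|A|.
$$
As $s\downarrow0$ the left side tends to zero, which contradicts $|A|>0$.
\end{proof}

\subsection{The set $\Gamma$}
From here to the end of Section \ref{s.dual} we make the following assumption. If both alternatives hold, we fix one of them.

\begin{asm}\label{a.main}
Either {\rm(a)} $d\le2$, or {\rm(b)} $\nu$ is the sum of an absolutely continuous measure and a purely atomic measure.
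\end{asm}

Let $m$ be the law of $Z$ under $\mu$. For $\eta\in\Pi$, let $\tilde\eta$ be the law of $(Z(x),y)$ under $\eta$; its marginals are $m$ and $\nu$. Inside $\cR:=\{(z,y):z\in\cZ,\ y\in z\}$ consider the Borel sets
\begin{align*}
R_0&:=\{y\in\ri z\},& R_1&:=\{\dim z=1,\ y\notin\ri z\},\\
R_2&:=\{\dim z=2\},& R_3&:=\{\nu(\{y\})>0\}.
\end{align*}
Set $\hat R:=R_0\cup R_1\cup R_2$ in case (a), and $\hat R:=R_0\cup R_3$ in case (b).

\begin{lem}\label{l.R}
There are a Borel set $R\subset\hat R$ and $\eta^*\in\cQ$ such that $\tilde\eta(R)=1$ for all $\eta\in\cQ$, and such that for Borel sets $B_n\subset R$,
\begin{equation}\label{e.ui}
\tilde\eta^*(B_n)\to0\quad\Longrightarrow\quad\sup_{\eta\in\Pi}\tilde\eta(B_n)\to0.
\end{equation}
\end{lem}

\begin{proof}
We have $\tilde\eta(\hat R)=1$ for all $\eta\in\cQ$. In case (a) this holds because $\hat R=\cR$, and in case (b) it follows from Proposition \ref{p.boundary}(2).

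Let $\eta\in\Pi$, and write $B_z$, $B^y$ for the sections of a Borel set $B$.
\begin{itemize}
\item The projection onto $y$ is injective on $R_0$. So $\lambda_0(B):=\nu(\mathrm{proj}(B\cap R_0))$ is a finite measure, and it dominates $\tilde\eta$ on $R_0$.
\item The measure $\lambda_1(B):=\int\#(B\cap R_1)_z\,m(dz)$ is finite and dominates $\tilde\eta$ on $R_1$.
\item In case (a) there are only countably many two-dimensional cells, and $\tilde\eta(B)\le\sum_z\min\{m(\{z\}),\nu(B_z)\}$ for $B\subset R_2$.
\item Similarly, $\tilde\eta(B)\le\sum_y\min\{\nu(\{y\}),m(B^y)\}$ for $B\subset R_3$.
\end{itemize}
Set $\lambda:=\lambda_0+\lambda_1+m\otimes\nu$. By dominated convergence in the two sums, $B_n\subset\hat R$ and $\lambda(B_n)\to0$ imply $\sup_{\eta\in\Pi}\tilde\eta(B_n)\to0$. In particular $\tilde\eta\ll\lambda$ for $\eta\in\cQ$.

Since $\cQ$ is closed under countable convex combinations, some $\eta^*\in\cQ$ maximizes $\lambda(\{d\tilde\eta/d\lambda>0\})$. Then $\tilde\eta\ll\tilde\eta^*$ for all $\eta\in\cQ$, and $R:=\hat R\cap\{d\tilde\eta^*/d\lambda>0\}$ has the stated properties.
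\end{proof}

We define
$$
\Gamma:=\{(x,y)\ :\ x\in X_0,\ (Z(x),y)\in R\}.
$$
This Borel set depends only on the marginals and the choices above, and its complement is polar.

\section{Duality}\label{s.dual}

\subsection{Main duality}

\begin{thm}[{\bf Duality}]\label{t.main}
Under Assumption \ref{a.main} the following hold.
\begin{enumerate}
\item $\dP(\fa)=\dD(\fa;\Gamma)$ for every $\fa\in\cC_\ell''$, and $\fK_{mot}$ is the norm closure of $\fH_{mot}+\fZ_\Gamma+(\cC_\ell'')_-$.
\item $\dP(\xi)=\dD_\cB(\xi;\Gamma)$ for every $\xi\in\cB_\ell$. If $\xi\ge0$, then also $\dP(\xi)=\dD_\cB(\xi\one_\Gamma;\Om)$.
\item Let $\xi:\Om\to[0,\infty]$ be Borel with $\dP(\xi)<\infty$. There are finite Borel functions $\phi,\psi,\gamma$ such that the hedge \eqref{e.H} satisfies
$$
H\ge\xi\ \text{ quasi-surely},\qquad\sup_{\eta\in\cQ}\eta(H)=\dP(\xi).
$$
Moreover, $H$ is the quasi-sure limit of nonnegative elements of $\cH$ whose prices tend to $\dP(\xi)$.
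\end{enumerate}
\end{thm}

The potentials in (3) need not be integrable \cite[Example 8.4]{BNT}. For such potentials $\eta(H)$ may depend on $\eta\in\cQ$ when $d\ge2$ \cite{BHP}. This is why the price of $H$ is expressed by a supremum and by a limit.

\subsection{Compactness}
By measurable selection, choose Borel maps $w_0,\dots,w_d$ on $\cZ$ with $w_i(z)\in\ri z$, such that the first $\dim z+1$ points form an affine basis of the affine hull of $z$. Let $\beta_i(z,y)$ be the barycentric coordinates, in this basis, of the orthogonal projection of $y$ onto that hull. Set $\beta_i(z,\cdot):=0$ for $i>\dim z$.

For nonnegative $H_k\in\cH$ define
$$
v_{k,i}(x):=(f_k-L_{k,x})(w_i(Z(x))),\qquad u_k(z,y):=\psi_k(y)-\sum_i\beta_i(z,y)f_k(w_i(z)).
$$
Since $L_{k,x}$ is affine,
\begin{equation}\label{e.rep}
H_k(x,y)=u_k(Z(x),y)+\sum_i\beta_i(Z(x),y)\,v_{k,i}(x),\qquad(x,y)\in\Gamma.
\end{equation}
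A bar will denote Ces\`aro means along a subsequence.

\begin{lem}\label{l.compact}
Suppose that $\sup_k\pi(H_k)<\infty$. Along a subsequence, $\bar u_k$ converges $\tilde\eta^*$-a.e.\ and each $\bar v_{k,i}$ converges $\mu$-a.e., to finite limits. For every $\eps>0$ there is a Borel set $G\subset\Gamma$, with $\sup_{\eta\in\Pi}\eta(\Gamma\setminus G)\le\eps$, on which $\bar H_k$ converges uniformly.
\end{lem}

\begin{proof}
By \eqref{e.basic}, the Borel function $c(x):=\sup_{k,i}v_{k,i}(x)/(1+r_k(x))$ is finite on $X_0$. Set $W:=1+c\sum_i(1+|\beta_i|)$. By \eqref{e.rep},
$$
|u_k|+\sum_iv_{k,i}\le W\,(1+H_k+r_k)\quad\text{on }\Gamma.
$$
Also $\eta^*(1+H_k+r_k)=1+2\pi(H_k)$. So the sequences $u_k$ and $v_{k,i}$ are bounded in $L^1(W^{-1}\eta^*)$, and the theorem of Koml\'os gives the first statement.

By Egorov's theorem there are Borel sets $A\subset X_0$ and $B\subset R$, with $\mu(A^c)$ and $\tilde\eta^*(R\setminus B)$ arbitrarily small, on which these convergences are uniform. We may assume that the $\beta_i$ are bounded on $B$. Take $G:=\{x\in A,\ (Z(x),y)\in B\}$ and use \eqref{e.ui} and \eqref{e.rep}.
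\end{proof}

\subsection{Absence of a gap}

\begin{prp}\label{p.stable}
Let $\fa\ge0$, and let $\eta^n\in\cM_\Om^+$ satisfy $\Delta(\eta^n)\to0$. Then
$$
\limsup_n\fa(\eta^n|_\Gamma)\le\dP(\fa).
$$
\end{prp}

\begin{proof}
\emph{Step 1.} (\emph{Small sets}). Multiply $\eta^n$ by the density of $\eta^n_X\wedge\mu$ with respect to $\eta^n_X$, and by the density of $\eta^n_Y\wedge\nu$ with respect to $\eta^n_Y$. This removes a mass of at most $\Delta(\eta^n)$. The result has marginals below $\mu$ and $\nu$, so it is dominated by an element of $\Pi$. For a Borel set $N$ we have $\ell\one_N\le(2+2\rho)\one_N+t_\rho$, and thus
\begin{equation}\label{e.small}
\limsup_n\eta^n(\ell\one_N)\le(2+2\rho)\sup_{\eta\in\Pi}\eta(N)+\pi(t_\rho).
\end{equation}

\emph{Step 2.} (\emph{One hedge for all $n$}). Fix $c>\dP(\fa)$ and $\delta>0$. Apply Lemma \ref{l.approx} with $\sigma:=\sum_n2^{-n}\eta^n$ to obtain $\xi$ and $H_k$. By Lemma \ref{l.compact} and \eqref{e.small}, there is $G\subset\Gamma$ on which $\bar H_k$ converges uniformly, with $\limsup_n\eta^n(\ell\one_{\Gamma\setminus G})\le\delta$. The limit dominates $\xi$, $\sigma$-a.e.\ on $G$. So for one large $k$ we have $\bar H_k+\delta\ge\xi$, $\sigma$-a.e.\ on $G$. As $\bar H_k\ge0$ everywhere,
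$$
\fa(\eta^n|_\Gamma)=\eta^n(\xi\one_\Gamma)\le\eta^n(\bar H_k+\delta)+\|\fa\|\,\eta^n(\ell\one_{\Gamma\setminus G}).
$$
By \eqref{e.lip}, the upper limit in $n$ is at most $c+\delta+\|\fa\|\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}, {\rm(1)} and {\rm(2)}]
Proposition \ref{p.stable}, applied to $\fa+\|\fa\|\ell$, gives $\overline\dP(\fa;\Gamma)\le\dP(\fa)$. The reverse inequality holds because $\cQ\subset\cM_\Gamma^+$. For $\xi\ge0$ we obtain in the same way $\overline\dP(\xi\one_\Gamma;\Om)=\dP(\xi)$. The three duality formulas now follow from Proposition \ref{p.relax}.

The cone $\fH_{mot}+\fZ_\Gamma+(\cC_\ell'')_-$ lies in the closed cone $\fK_{mot}$. If $\dP(\fa)\le0$, then it contains $\fa-\delta\one$ for every $\delta>0$, by the duality. So it is norm dense in $\fK_{mot}$.
\end{proof}

\subsection{Dual attainment}

\begin{proof}[Proof of Theorem \ref{t.main}{\rm(3)}]
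\emph{Step 1.} (\emph{The limit}). By (2) there are $H_k\in\cH$ with $H_k\ge(\xi\wedge k)\one_\Gamma$ and $\pi(H_k)\le\dP(\xi)+1/k$. By Lemma \ref{l.compact}, $\bar v_{k,i}\to v_i$ on a Borel set $A\subset X_0$ with $\mu(A)=1$, and $\bar u_k\to u$ on a Borel set $R'\subset R$ with $\tilde\eta^*(R')=1$. The image of $E_{\eta^*}$ under $(x,y)\mapsto(Z(x),y)$ is analytic and has full $\tilde\eta^*$-measure. So we may assume that it contains $R'$.

By \eqref{e.ui}, the set $\{x\in A,\ (Z(x),y)\in R'\}$ has polar complement. On this set,
$$
\bar H_k\to H:=u(Z(x),y)+\sum_i\beta_i(Z(x),y)v_i(x)\ge\xi.
$$
For $\eta\in\cQ$, Fatou's lemma gives
$$
\eta(\xi)\le\eta(H)\le\liminf\pi(\bar H_k)\le\limsup\pi(\bar H_k)\le\dP(\xi).
$$
It remains to put $H$ in the form \eqref{e.H}. For this it suffices to find a Borel function $\psi$ and a Borel family of affine functions $a_z$ such that
\begin{equation}\label{e.glue}
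\psi(y)=u(z,y)+a_z(y),\qquad(z,y)\in R'.
\end{equation}

\emph{Step 2.} (\emph{An algebraic solution}). Let $\theta$ be a finitely supported signed measure that is carried by one section $R_z'$ and annihilates the affine functions. Then $\theta(\bar\psi_k)=\theta(\bar u_k(z,\cdot))\to\theta(u(z,\cdot))$. So $\theta\mapsto\lim\theta(\bar\psi_k)$ is a well-defined linear functional on the span of all such measures. Extend it linearly to all finitely supported measures. The extension is given by a function $\psi^0:\R^d\to\R$, and for every $z$ the function $\psi^0-u(z,\cdot)$ agrees on $R_z'$ with an affine function.

\emph{Step 3.} (\emph{A Borel solution}). We define a countable set $\cZ_c\subset\cZ$ and Borel sets $N\subset\R^d$ and $R''\subset R'\cap R_0$ with the following properties:
\begin{itemize}
\item $\psi^0$ is Borel on $N$;
\item if $(z,y)\in R''$, then $y$ lies in no section $R'_{z'}$ with $z'\neq z$;
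\item for each $z$, the set $R_z'\setminus R_z''$ lies in $N$ or has at most two points.
\end{itemize}
In case (b), let $\cZ_c:=\emptyset$, let $N$ be the set of atoms of $\nu$, and let $R'':=R'\setminus R_3$. The three properties are clear.

In case (a), let $\cZ_c$ consist of the $z\in\cZ$ of positive dimension that are contained in a two-dimensional element of $\cZ$. This set is countable, because the boundary of a planar convex set contains only countably many disjoint open segments. Set
$$
N:=\bigcup_{z\in\cZ_c}R_z',\qquad R'':=\{(z,y)\in R'\cap R_0\ :\ \dim z=1,\ z\notin\cZ_c\}.
$$
The first property follows from Step 2, and the third is clear. For the second, let $(z,y)\in R''$ and $(z',y)\in R'$. Proposition \ref{p.boundary}(1) gives $z\subset z'$. As $z\notin\cZ_c$, we have $\dim z'=1$. So the relative interiors of $z$ and $z'$ meet, and $z=z'$.

The projection of $R''$ onto $y$ is injective, so its image is Borel. Outside this image set $\psi:=\psi^0\one_N$. For every $z$, the function $\psi-u(z,\cdot)$ agrees on $R_z'\setminus R_z''$ with an affine function. Let $a_z$ be the one whose coefficients have least Euclidean norm. For $z\notin\cZ_c$ it is the least-norm solution of countably many linear equations with Borel coefficients, so $z\mapsto a_z$ is Borel. Finally, set $\psi(y):=u(z,y)+a_z(y)$ for $(z,y)\in R''$. Then \eqref{e.glue} holds.
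\end{proof}

\section{A Duality Gap in Dimension Three}\label{s.gap}

\begin{thm}[{\bf Duality gap}]\label{t.gap}
Let $d\ge3$ and $0<\eps<1/2$. There are compactly supported $\mu,\nu$ in convex order and an open set $O\subset\Om$ such that $\xi:=\one_O$ has the following properties.
\begin{enumerate}
\item $\eta(\xi)=\eps$ for every $\eta\in\cQ$.
\item Let $H$ be given by \eqref{e.H}, where $\phi,\psi,\gamma$ are finite and $\psi$ is $\nu$-measurable. If $H\ge\xi$ quasi-surely, then $H\ge1$ quasi-surely.
\item Let $\fh\in\fH_{mot}$, and let $\fz\in\cC_\ell''$ vanish on every positive measure that is dominated by an element of $\cQ$. If $c\one+\fh+\fz\ge\xi$, then $c\ge1$.
\end{enumerate}
Hence each of the three conclusions of Theorem \ref{t.main} fails, for every choice of $\Gamma$ with polar complement.
\end{thm}

We may take $d=3$, since $\R^3$ embeds in $\R^d$. The idea is to arrange a Cantor family of planar faces, each with infinitely many vertices accumulating at one corner. The marginals fix the mass sent to these vertices, but a measurable hedge cannot distinguish them from the corner.

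\subsection{Set-up}
Let $\Sigma:=\{0,1\}^{\mathbb N}$ carry the fair coin measure $\mathbb P$, let $\tau_n$ flip the $n$-th coordinate, and set $h_n:=100^{-n}$. For $p\in\Sigma$ consider the power series
$$
G_p(t):=\prod_{n\ge1}(1+h_nt)^{2p_n}=1+y_1(p)t+y_2(p)t^2+y_3(p)t^3+y_4(p)t^4+\cdots.
$$
Set $y(p):=(y_1,y_2,y_3)(p)\in\R^3$. This map is continuous, and it is injective because $y_1(p)=2\sum h_np_n$. Let $S(p,q)$ be the coefficient of $t^4$ in $G_q/G_p$. Writing $1/G_p=\sum a_i(p)t^i$, we have
\begin{equation}\label{e.S}
S(p,q)=y_4(q)+a_1(p)y_3(q)+a_2(p)y_2(q)+a_3(p)y_1(q)+a_4(p).
\end{equation}

\begin{lem}\label{l.S}
We have $S\ge0$. Moreover, $S(p,q)=0$ if and only if $q=p$, or $q=\tau_np$ for some $n$ with $p_n=0$.
\end{lem}

\begin{proof}
Set $m_j:=q_j-p_j$. The coefficient of $t^i$ in $\prod_{j\ge l}(1+h_jt)^{2m_j}$ is bounded in absolute value by that of $\prod_{j\ge l}(1-h_jt)^{-2}$. Hence it is at most $(2\sum_{j\ge l}h_j)^i\le(3h_l)^i$.

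Clearly $S(p,p)=0$. If $q\ne p$, let $n$ be the first index with $m_n\ne0$. Put $h:=h_n$ and $\sum b_it^i:=\prod_{j>n}(1+h_jt)^{2m_j}$.

If $m_n=-1$, then $|b_i|\le(0.03h)^i$ gives
$$
S=5h^4-4h^3b_1+3h^2b_2-2hb_3+b_4>4h^4.
$$

If $m_n=1$, then $S=h^2b_2+2hb_3+b_4$. This vanishes when $m_j=0$ for all $j>n$. Otherwise let $l>n$ be the next index with $m_l\neq0$, and put $k:=h_l\le h/100$. The coefficients of $t$ and $t^2$ in $(1+kt)^{\pm2}$ are $\pm2k$ and either $k^2$ or $3k^2$. Therefore
$$
b_2\ge k^2-2k(0.03k)-(0.03k)^2\ge0.9k^2,\qquad|2hb_3+b_4|\le54hk^3+81k^4\le0.55h^2k^2.
$$
Hence $S>0$.
\end{proof}

Set $\rho_n:=2^{1-n}\eps$ and $s(p):=1-\sum_n\rho_n(1-p_n)\ge1-2\eps>0$. Define
$$
\theta_p:=s(p)\delta_p+\sum_n\rho_n(1-p_n)\delta_{\tau_np},\qquad x(p):=\int y(q)\,\theta_p(dq).
$$
The map $x$ is continuous. Its first coordinate is a constant plus $2\sum h_n(1-\rho_n)p_n$, with $\rho_n<1/2$, so it is injective. Let $\eta^0$ be the law of $(x(p),y(q))$ under $\mathbb P(dp)\theta_p(dq)$, and let $\mu,\nu$ be its marginals. Then $\eta^0\in\cQ$, and $\nu$ is equivalent to the image of $\mathbb P$ under $y$. Finally, let $O$ be the complement of the compact set $\{(x(p),y(p)):p\in\Sigma\}$.

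\subsection{Proof of Theorem \ref{t.gap}}
\emph{Step 1.} (\emph{The primal value}). Through the maps $x$ and $y$, every $\eta\in\cQ$ is a law of $(p,q)$ on $\Sigma\times\Sigma$. By \eqref{e.S}, $S$ is the restriction of an element of $\cH$. So $\eta(S)=\eta^0(S)=0$. By Lemma \ref{l.S}, $\eta$-almost surely $q_n\ge p_n$ for all $n$, and $\xi=\sum_n(q_n-p_n)$. The expectation of $q_n-p_n$ depends only on the marginals. Hence
$$
\eta(\xi)=\sum_n\eta^0(q_n-p_n)=\sum_n\rho_n/2=\eps.
$$

\emph{Step 2.} (\emph{Measurable hedges}). The function $\Psi:=\psi\circ y$ is $\mathbb P$-measurable. Approximating it by functions of finitely many coordinates shows that $\Psi\circ\tau_n\to\Psi$ in probability. So this convergence holds almost surely along a subsequence $n_j$. Since $H\ge\xi$ $\eta^0$-almost surely, for almost every $p$ and every $n$ with $p_n=0$ we have
$$
\phi(x(p))+\Psi(\tau_np)+\gamma(x(p))\cdot\big(y(\tau_np)-x(p)\big)\ge1.
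$$
Almost surely $p_{n_j}=0$ for infinitely many $j$. Passing to the limit along these indices gives $H(x(p),y(p))\ge1$ for almost every $p$. Thus $H\ge1$ quasi-surely on $O^c$, and the same holds on $O$ by hypothesis.

\emph{Step 3.} (\emph{The bidual}). Let $\sigma_n$ be the image of $2(1-p_n)s(p)\mathbb P(dp)$ under the map $p\mapsto(x(p),y(\tau_np))$, and set
$$
\eta^N:=\eta^0|_O+\frac1N\sum_{n=N+1}^{2N}\sigma_n.
$$
This measure is carried by $O$ and is dominated by a multiple of $\eta^0$, so $\fz(\eta^N)=0$. The measure $\eta^0|_{O^c}$ is the image of $s\,\mathbb P$ under $p\mapsto(x(p),y(p))$. As $N\to\infty$, we have $\frac2N\sum_{n=N+1}^{2N}p_n\to1$ in $L^1(\mathbb P)$. Also $s\circ\tau_n\to s$ and $y\circ\tau_n\to y$ uniformly. Hence $\Lambda(\frac1N\sum\sigma_n)\to\Lambda(\eta^0|_{O^c})$ in norm, that is, $\Delta(\eta^N)\to0$. It follows that $\fh(\eta^N)\to0$ and $\eta^N(\xi)=\eta^N(\Om)\to1$. Evaluating $c\one+\fh+\fz\ge\xi$ at $\eta^N$ gives $c\ge1$.\qed

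\begin{rem}
The payoff $\xi$ is lower semicontinuous, while upper semicontinuous payoffs have no gap by Proposition \ref{p.relax}. The measure $\nu$ is singular continuous, as Theorem \ref{t.main} requires of any counterexample in part. Under the continuum hypothesis, the duality theorem of \cite{DM} provides a quasi-sure hedge of $\xi$ with generalized price $\eps$. By Theorem \ref{t.gap}(2), its potential $\psi$ cannot be $\nu$-measurable.
\end{rem}

\end{document}
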